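\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\ad}{\mathrm{adj}}

\title{Physical Symmetry of Equivalence Classes of Boundary Conditions\\ on $Z_3$ Orbifold for All Simple Gauge Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the global minima of the one-loop effective potential in every equivalence class of boundary conditions on $T^2/Z_3$, for every simple and simply connected gauge group. In pure Yang--Mills theory they are exactly the members of the class with the largest unbroken symmetry. They are diagonal, so the Hosotani mechanism never lowers the rank. For groups other than $Sp(n)$ and $F_4$, the minima remain diagonal when we add scalars and Weyl fermions in fundamental, antisymmetric, vector or spinor representations, provided that the fermions have total Dynkin index below $54$. This constant is optimal. For $SU(N)$ we give the physical symmetry of each class in closed form, together with criteria for rank reduction by fundamental fermions.
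\end{abstract}

\section{Introduction}

A gauge theory on an orbifold is specified by an equivalence class of boundary conditions (BCs). The members of one class are related by gauge transformations, and they generally have different symmetries. The Hosotani mechanism selects the member at which the effective potential for the Wilson line phases is lowest \cite{H,HHHK}. Two steps are therefore needed to obtain the low-energy gauge group: the classes must be listed, and the potential must be minimized in each of them.

Kawamura, Kinami and Miura began both steps on $T^2/Z_3$ \cite{KKM}. They derived equivalence relations among the diagonal BCs of $SU(N)$, and they minimized the potential in one class of an $SU(3)$ model. The first step has since been carried much further \cite{KM}. Every $SU(N)$ class on this orbifold has a diagonal member \cite{KKKY}, and trace conservation laws complete the classification for $SU(N)$ and $SO(N)$ \cite{TI,TISO}. Recently Kojima and Ushijima showed that, for any simply connected group, the gauge bundle is fixed by the conjugacy classes of the twists at the fixed points \cite{KU}. They also found the minimum of the classical energy. That energy vanishes on all flat backgrounds, so it does not select a member of a class of constant BCs.

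The second step has been treated systematically in five dimensions, for classical and exceptional groups \cite{HHK,Cac}. The six-dimensional analyses known to us concern particular models, such as $SU(2)$ on $T^2/Z_2$ \cite{HNT} and $SU(3)$ or $SU(5)^3$ on $T^2/Z_3$ \cite{KKM,KTY}. The potential is a lattice sum in several complex variables, and it is usually minimized numerically.

In this paper we carry out the second step on $T^2/Z_3$ analytically, for all simple groups and all classes. The main result, Theorem~\ref{thm:main}, shows under explicit conditions on the matter content that every vacuum is diagonal, and identifies the vacua by a single trace. The proof embeds the $SU(3)$ gauge transformation of Ref.~\cite{KKM} in a general group and uses convexity in each $SU(3)$ factor. Examples show that the bound on the fermion content cannot be raised, and that the analogous statement on $T^2/Z_2$ is false even without matter.

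In \S2 we define the classes and bring any BC to a normal form. In \S3 we minimize the potential, work out the case of $SU(N)$ and give the examples. Conclusions are drawn in \S4. The Appendix collects the inequalities that we need for $SU(3)$ matrices.

\section{Orbifold conditions and equivalence classes}

\subsection{Boundary conditions}

Let $\omega=e^{2\pi i/3}$ and $\Lambda=\mathbb Z+\mathbb Z\omega$, with lengths in units of $2\pi R$. The space group $\Gamma$ is generated by the rotation $s_0:z\to\omega z$ and the shifts $t_\lambda:z\to z+\lambda$, $\lambda\in\Lambda$. We write
\begin{equation}
[a+b\omega]=a+b \bmod 3,\qquad \delta=1-\omega .
\end{equation}
Then $[\omega\lambda]=[\lambda]$ and $|\delta|^2=3$, and $[\lambda]=0$ holds exactly on $\delta\Lambda$.

The gauge group $G$ is compact, simple and simply connected, with Lie algebra $\mathfrak g$. To include the intrinsic $Z_3$ phases of matter fields, we let the twists lie in a compact connected group $K$ whose commutator subgroup is $G$. Thus $K=G\,Z_K$, where $Z_K$ is a central torus, which is not gauged. Examples are $K=G\times U(1)^n$ and $K=U(N)$.

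A BC is a homomorphism $\rho:\Gamma\to K$. A field in a representation $R$ of $K$ obeys $\phi(x,\gamma z)=T_R[\rho(\gamma)]\phi(x,z)$, with an additional Lorentz rotation if it has spin. The twists $\Theta_0=\rho(s_0)$ and $\Xi(\lambda)=\rho(t_\lambda)$ satisfy
\begin{equation}
\Theta_0^3=1,\qquad \Xi(\lambda+\mu)=\Xi(\lambda)\Xi(\mu),\qquad
\Theta_0\Xi(\lambda)\Theta_0^{-1}=\Xi(\omega\lambda).
\end{equation}
We abbreviate $\Xi=\Xi(1)$. The twists at the other two fixed points are $\Theta_1=\Xi\Theta_0$ and $\Theta_2=\Xi(1+\omega)\Theta_0$. The unbroken algebra $\mathfrak h(\rho)$ consists of the elements of $\mathfrak g$ that commute with all twists.

We use three standard facts.
\begin{itemize}
\item[(F1)] Two commuting elements of $K$ lie in a common maximal torus, because $G$ is simply connected \cite{Borel}.
\item[(F2)] An automorphism of finite order of a compact connected Lie group preserves some maximal torus \cite{dS}.
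\item[(F3)] An element of order three in a Weyl group is a product of Coxeter elements of mutually orthogonal $A_2$ subsystems, whose $SU(3)$ subgroups commute. The subsystems can be chosen to consist of long roots, except in two cases. For $Sp(n)$ they are short and belong to disjoint blocks $U(3)\subset Sp(n)$. For $F_4$ there is one long subsystem, one short subsystem, or one of each. This is read off from the list of conjugacy classes in Ref.~\cite{Carter}.
\end{itemize}
In a simply laced group all roots count as long. The notation $Sp(n)$ refers to rank $n\ge2$.

We call $\rho$ \emph{diagonal} if $\Theta_0$ and $\Xi$ commute. In this case
\begin{equation}
\Xi^3=1,\qquad \Xi(\lambda)=\Xi^{[\lambda]}. \label{diag}
\end{equation}
By (F1), a BC is diagonal exactly when its twists lie in one maximal torus, that is, when $\mathfrak h(\rho)$ has the full rank of $G$. There are finitely many diagonal BCs up to conjugation.

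\subsection{Gauge equivalence and vacua}

Two BCs are equivalent if
\begin{equation}
\rho'(\gamma)=\Omega(\gamma z)\,\rho(\gamma)\,\Omega(z)^{-1}\qquad(\gamma\in\Gamma)
\label{equiv}
\end{equation}
for a smooth $G$-valued function $\Omega$ on the plane. Evaluating this at the fixed point of a rotation $\gamma$ shows that the conjugacy class of $\rho(\gamma)$ is constant on an equivalence class \cite{TI}. The value $\eta(\rho(\gamma))$ of any one-dimensional character $\eta$ of $K$ is also constant, for every $\gamma$.

A flat gauge field can be gauged away on the plane, and the twists are then constant. Hence the flat backgrounds of a theory are represented by the members of its class, each taken with $A_M=0$. A \emph{vacuum} is a member at which the effective potential attains its global minimum on the class. Its unbroken algebra is the \emph{physical symmetry}.

\subsection{Wilson line phases}

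The following normal form displays the Wilson line phases. For $U(N)$ it is the block decomposition of Ref.~\cite{KKKY}.

\begin{lemma}\label{lem:normal}
For every BC there are commuting subgroups $H_1,\dots,H_q\cong SU(3)$ of $G$ as in (F3), with $q\ge0$ and maximal tori $T_i$, such that
\begin{equation}
\Xi(\lambda)=\zeta^{[\lambda]}\,h_1(\lambda)\cdots h_q(\lambda),\qquad h_i(\lambda)\in T_i .
\label{normal}
\end{equation}
Here $\zeta^3=1$, and $\zeta$ commutes with $\Theta_0$ and with all $H_i$. Each $h_i$ is a homomorphism on $\Lambda$, and $h_i(\omega\lambda)$ is obtained from $h_i(\lambda)$ by a fixed cyclic permutation of its diagonal entries. With $\Theta_0$ and $\zeta$ held fixed, every value of $(h_1(1),\dots,h_q(1))\in T_1\times\dots\times T_q$ gives a member of the same class. This member is diagonal if each $h_i(1)$ is central in $H_i$.
\end{lemma}

\begin{proof}
Let $K'$ be the identity component of the centralizer of $\Xi(1)$ and $\Xi(\omega)$. By (F1) it contains a maximal torus of $K$ that contains both elements, and both are central in $K'$. Since $\Theta_0$ normalizes $K'$, (F2) gives a maximal torus $T$ of $K$ that contains all $\Xi(\lambda)$ and is normalized by $\Theta_0$.

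The twist $\Theta_0$ acts on $T$ by a Weyl element $w$ with $w^3=1$. Applying (F3), we obtain the subgroups $H_i$ and an orthogonal decomposition of the Lie algebra of $T$,
\[
\mathfrak t=\mathfrak t^\perp\oplus\mathfrak t_1\oplus\dots\oplus\mathfrak t_q .
\]
The element $w$ is trivial on $\mathfrak t^\perp$ and satisfies $1+w+w^2=0$ on each $\mathfrak t_i$.

Write $\Xi=\zeta\prod_i e^{x_i}$ with $\zeta\in\exp\mathfrak t^\perp$ and $x_i\in\mathfrak t_i$. Define real-linear maps $L_i:\mathbb C\to\mathfrak t_i$ by $L_i(1)=x_i$ and $L_i(\omega)=wx_i$. They obey $L_i(\omega z)=wL_i(z)$. The relation $\Xi(1)\Xi(\omega)\Xi(\omega^2)=1$ gives $\zeta^3=1$, and \eqref{normal} follows with $h_i(\lambda)=e^{L_i(\lambda)}$.

Now let $L_i'$ be built in the same way from arbitrary $x_i'\in\mathfrak t_i$. The transformation $\Omega(z)=\exp\sum_i(L_i'-L_i)(z)$ leaves $\Theta_0$ unchanged and replaces $L_i$ by $L_i'$. Finally, $w$ fixes the center of each $H_i$, so $\Theta_0$ commutes with $\Xi$ when all $h_i(1)$ are central.
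\end{proof}

We call these $3^q$ diagonal members the \emph{corners} attached to $\rho$. We also put
\begin{equation}
u_i(\lambda)=\tr h_i(\lambda),\qquad D(\lambda)=\sum_{i=1}^q\bigl(9-|u_i(\lambda)|^2\bigr)\ge0,
\end{equation}
where the trace is taken in the triplet of $H_i$. If $D(1)=0$, then $\rho$ is itself a corner.

\section{Effective potential and physical symmetry}

\subsection{Effective potential}

We consider massless bulk fields on $M^4\times T^2/Z_3$ in irreducible representations $R$ of $K$, with characters $\chi_R$. Each field has a weight $n_R$, which is one quarter of its signed number of real degrees of freedom:
\begin{equation}
n_R=1\ \ (\text{gauge field with ghosts}),\qquad
n_R=\tfrac12\ \ (\text{complex scalar}),\qquad
n_R=-1\ \ (\text{Weyl fermion}).
\end{equation}
Summing over the fields, we define
\begin{equation}
f(g)=\sum_R n_R\Re\chi_R(g),\qquad f(g^{-1})=f(g).
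\end{equation}

In the background Feynman gauge, the one-loop potential is a proper-time integral of the heat kernel of the Laplacian. The heat kernel is a sum over images $\gamma\in\Gamma$. A rotation $\gamma$ contributes through $\chi_R(\rho(\gamma))$, which is constant on the class. The identity also gives a constant. All ultraviolet divergences lie in these terms. The orbifold has area $\sqrt3(2\pi R)^2/6$, so a shift $\lambda\ne0$ contributes
\[
-\frac12\cdot4f(\Xi(\lambda))\,\frac{\sqrt3(2\pi R)^2}{6}
\int_0^\infty\frac{dt}{t}\,\frac{e^{-\pi^2R^2|\lambda|^2/t}}{(4\pi t)^3}.
\]
We thus obtain the usual winding representation (compare Refs.~\cite{ABQ,KTY}),
\begin{equation}
V_{\rm eff}(\rho)=-\frac{\sqrt3}{24\pi^7R^4}\,U(\rho)+\text{const},\qquad
U(\rho)={\sum_\lambda}'\,\frac{f(\Xi(\lambda))}{|\lambda|^6},
\label{V}
\end{equation}
where the prime omits $\lambda=0$. The vacua are the maxima of $U$.

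Let $S_n=\sum'_\lambda|\lambda|^{-n}$. The sublattice $\delta\Lambda$ accounts for $1/27$ of $S_6$. By \eqref{diag}, a diagonal BC therefore has
\begin{equation}
U(\rho)=\frac{S_6}{27}\bigl[\,26f(\Xi)+f(1)\,\bigr].
\label{Udiag}
\end{equation}

\subsection{Vacua for a general gauge group}

We allow two kinds of charged matter. Fields of the first kind are in representations $\ad\otimes\eta$, where $\eta$ is a one-dimensional character of $K$. Including the gauge field, which has $\eta=1$, we put
\begin{equation}
\kappa=\sum_{R=\ad\otimes\eta}n_R\Re\eta(\Xi),\qquad
\kappa_0=\sum_{R=\ad\otimes\eta}n_R .
\end{equation}
Both numbers are constant on a class. Without adjoint matter, $\kappa=\kappa_0=1$.

Fields of the second kind are \emph{small}. This means that their restriction $r$ to $G$, or its conjugate, appears in Table~\ref{tab}. Their intrinsic phases are arbitrary. Let $\bar n_r$ be the sum of $n_R$ over the fields of type $r$ or $\bar r$. The net fermionic index is
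\begin{equation}
\nu=\sum_{\{r,\bar r\}}\ell_r\max(0,-\bar n_r).
\end{equation}
It is at most the total Dynkin index of the small Weyl fermions.

\begin{table}[h]
\centering
\begin{tabular}{c|cccccc}\hline\hline
$G$ & $SU(N)$ & $Spin(N)$, $N\ge7$ & $Sp(n)$ & $G_2$ & $E_6$ & $E_7$\\ \hline
$r$ & $\wedge^j\mathbf N$ & vector;\ spinor & $\mathbf{2n}$ & $\mathbf 7$ & $\mathbf{27}$ & $\mathbf{56}$\\
$\ell_r$ & $\binom{N-2}{j-1}$ & $2$;\ $\frac14\dim r$ & $1$ & $2$ & $6$ & $12$\\ \hline
\end{tabular}
\caption{Small representations and their Dynkin indices. There are none for $F_4$ and $E_8$.}
\label{tab}
\end{table}

\begin{theorem}\label{thm:main}
Assume one of the following.
\begin{itemize}
\item[(a)] $G$ is neither $Sp(n)$ nor $F_4$, and $\kappa>\nu/54$, $\kappa_0\ge\nu/54$.
\item[(b)] $G$ is $Sp(n)$ or $F_4$, and $\nu=0$, $\kappa>0$, $\kappa_0>0$.
\end{itemize}
Then, in every equivalence class, the vacua are exactly the diagonal members for which $f(\Xi)$ is largest. In particular, the physical symmetry has the full rank of $G$, and the vacuum energy is given by \eqref{V} and \eqref{Udiag}. If $\kappa_0=0$ is allowed in (b), these diagonal members are still vacua.
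\end{theorem}

Without adjoint matter, condition (a) reads $\nu<54$. It allows, for example, thirteen Weyl fermions in the $\mathbf{16}$ of $Spin(10)$ or eight in the $\mathbf{27}$ of $E_6$, together with any number of small scalars.

\begin{proof}
Take any member $\rho$ in the form \eqref{normal}, and define
\[
\varphi(h_1,\dots,h_q)=f(\zeta h_1\cdots h_q),\qquad h_i\in T_i .
\]
Let $\rho_c$ be a corner at which $\varphi$ is largest among the corners, and let $\varphi_c$ be this value. We show that $U(\rho)\le U(\rho_c)$, and that equality forces $\rho$ to be diagonal. The theorem then follows from \eqref{Udiag}, since there are only finitely many diagonal members up to conjugation.

By \eqref{tri}, the trace of an $SU(3)$ matrix lies in the triangle $\triangle$ with vertices $3,3\omega,3\omega^2$. The vertices are the traces of the central elements. We call a function of $(u_1,\dots,u_q)$ \emph{multi-affine} if it is real-affine in each $u_i\in\mathbb C$ separately. Such a function attains its maximum over $\triangle^q$ at a point where every $u_i$ is a vertex.

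Steps 1--3 treat case (a), in which all $H_i$ are generated by long roots.

\emph{Step 1: shifts with $[\lambda]\ne0$.}
Every weight of a small representation pairs to $0$ or $\pm1$ with the coroot of a long root $\alpha$. The same holds for every root other than $\pm\alpha$. Hence, under each $H_i$, a small representation contains only $\mathbf1$, $\mathbf3$ and $\bar{\mathbf3}$. So does the orthogonal complement of $\bigoplus_j\mathrm{Lie}\,H_j$ in $\mathfrak g$.

Since $\zeta$ commutes with all $H_i$, the traces of $\zeta h_1\cdots h_q$ on these spaces are multi-affine in $u_i=\tr h_i$. The trace on $\mathrm{Lie}\,H_i$ is $|u_i|^2-1$. Therefore
\[
\varphi=\kappa\sum_i|u_i|^2+(\text{a multi-affine function}).
\]
All corners have $|u_i|^2=9$. Bounding the second term by its largest value at the corners gives
\begin{equation}
\varphi(h_1,\dots,h_q)\le\varphi_c-\kappa\sum_i\bigl(9-|u_i|^2\bigr).
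\label{convex}
\end{equation}
If $[\lambda]=1$, then $f(\Xi(\lambda))=\varphi(h_1(\lambda),\dots,h_q(\lambda))$. The case $[\lambda]=-1$ follows by reversing $\lambda$. Thus
\begin{equation}
f(\Xi(\lambda))\le\varphi_c-\kappa D(\lambda)\qquad([\lambda]\ne0).
\label{first}
\end{equation}

\emph{Step 2: shifts $\lambda=\delta\mu$.}
Now $\Xi(\lambda)=\prod_ih_i(\lambda)$ lies in $G$, so the intrinsic phases drop out. Keeping only the contribution of $\bigoplus_i\mathrm{Lie}\,H_i$, we find
\begin{equation}
\dim\mathfrak g-\chi_\ad(\Xi(\lambda))\ge D(\lambda).
\label{adjloss}
\end{equation}
For a small representation $r$ we claim that
\begin{equation}
\dim r-\Re\chi_r(h_1\cdots h_q)\le\ell_r\sum_i(3-\Re u_i).
\label{sub}
\end{equation}
Both sides are multi-affine, so it suffices to take each $h_i$ central. Suppose that $m$ of them differ from $1$. The right-hand side is then $9m\ell_r/2$. Under each $H_i$, the representation $r$ contains a total of $\ell_r$ triplets and antitriplets, because a long-root $SU(3)$ has embedding index one. The product $h_1\cdots h_q$ therefore acts nontrivially on at most $3m\ell_r$ weight vectors. Each of them contributes $1-\Re\omega=3/2$ to the left-hand side. This proves \eqref{sub}.

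By \eqref{shell}, we have $\sum_i(3-\Re u_i(\delta\mu))=D(\mu)/2$. A type with $\bar n_r\ge0$ contributes a nonpositive amount to $f(\Xi(\lambda))-f(1)$. We use \eqref{sub} for the other types and \eqref{adjloss} for the adjoint, and obtain
\begin{equation}
f(\Xi(\delta\mu))\le f(1)-\kappa_0D(\delta\mu)+\frac\nu2D(\mu).
\label{second}
\end{equation}

\emph{Step 3: summation.}
We insert \eqref{first} and \eqref{second} into \eqref{V}. Since $|\delta\mu|^6=27|\mu|^6$, the last term of \eqref{second} sums to $(\nu/54)\sum'_\mu D(\mu)/|\mu|^6$. Hence
\begin{equation}
U(\rho_c)-U(\rho)\ \ge\
\Bigl(\kappa-\frac{\nu}{54}\Bigr)\sum_{[\lambda]\ne0}\frac{D(\lambda)}{|\lambda|^6}
+\Bigl(\kappa_0-\frac{\nu}{54}\Bigr){\sum_{[\lambda]=0}}'\ \frac{D(\lambda)}{|\lambda|^6}.
\label{gap}
\end{equation}
The right-hand side is nonnegative, and it is positive unless $D(1)=0$. This proves (a).

\emph{Step 4: the groups $Sp(n)$ and $F_4$.}
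A short-root $SU(3)$ has sextets in $\mathfrak g$, and Step 1 does not apply to it. We show directly that $\varphi\le\varphi_c$ still holds. Write $\zeta=\zeta'c$, with $\zeta'\in\exp(\mathfrak t^\perp\cap\mathfrak g)$ and $c\in Z_K$. Then $\zeta'^3$ is central in $G$.

For $Sp(n)$, we vary one $h_i$ and fix the others. On the corresponding $U(3)$ block, $\zeta'$ is a sixth root of unity. The block of $\zeta'h_i$ is therefore $\pm h'$, where $h'$ differs from $h_i$ by a fixed central element of $SU(3)$. Put $\tr h'=u=X+iY$. The character of $\mathbf{2n}$ is $\pm2X$ plus a real constant. The adjoint is the symmetric square of $\mathbf{2n}$, and the sextet of $SU(3)$ has character $u^2-\bar u$. Consequently
\[
\varphi=\kappa(3X^2-Y^2)+bX+\text{const},\qquad b\in\mathbb R .
\]
By \eqref{parab}, $\varphi\le\kappa(6X+9)+bX+\text{const}$, with equality for central $h'$. This upper bound is affine in $X\in[-3/2,3]$, and central elements realize both endpoints. So $h_i$ can be made central without decreasing $\varphi$. Doing this for each $i$ gives $\varphi\le\varphi_c$.

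For $F_4$ we have $\varphi=\kappa\chi_\ad$. If there is no short $H_i$, then \eqref{convex} applies. If there are two factors, then $\zeta'=1$, and the corner $h_1=h_2=1$ has the largest possible value $\chi_\ad=52$. If there is a single short factor, then $\zeta'$ lies in the long $SU(3)$ that commutes with it, and $\zeta'^3=1$. Let $v$ be the trace of $\zeta'$ in the triplet of this long $SU(3)$. The branching $\mathbf{52}=(\mathbf8,\mathbf1)+(\mathbf1,\mathbf8)+(\mathbf6,\bar{\mathbf3})+(\bar{\mathbf6},\mathbf3)$ \cite{Sl} gives
\[
\chi_\ad=|u_1|^2+|v|^2-2+2\Re\bigl[\bar v\,(u_1^2-\bar u_1)\bigr].
\]
Either $v=0$ or $v=3\omega^j$. In the first case the maximum is attained at the corners. In the second case one corner gives $52$.

For both groups we conclude that $f(\Xi(\lambda))\le\varphi_c$ for $[\lambda]\ne0$. Since $\nu=0$, we also have
\[
f(1)-f(\Xi(\lambda))\ge\kappa_0\bigl[\dim\mathfrak g-\chi_\ad(\Xi(\lambda))\bigr]\ge0\qquad([\lambda]=0).
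\]
Hence $U(\rho)\le U(\rho_c)$. If $\kappa_0>0$, equality requires $\Xi(\delta)=\prod_ih_i(\delta)$ to be central in $G$. The center of $F_4$ is trivial. In $Sp(n)$ the product cannot be $-1$, because its blocks lie in $SU(3)$. So $\Xi(\delta)=1$. This means $\Xi(\omega)=\Xi(1)$, and $\rho$ is diagonal.
\end{proof}

For the gauge field alone, the vacuum has a simple characterization.

\begin{corollary}\label{cor:YM}
In pure Yang--Mills theory with any simple, simply connected group $G$, the vacua of a class are exactly the members for which $\dim\mathfrak h(\rho)$ is largest. They are diagonal.
\end{corollary}

\begin{proof}
Here $\kappa=\kappa_0=1$ and $\nu=0$. Let $\rho_*$ be a vacuum, with shift twists $\Xi_*(\lambda)$, and let $\rho$ be any member. The proof above gives
\begin{equation}
P(\lambda)\equiv\chi_\ad(\Xi_*(\lambda))-\chi_\ad(\Xi(\lambda))\ge0\qquad\text{for every }\lambda\in\Lambda .
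\label{termwise}
\end{equation}
So $\rho$ is a vacuum exactly when $P$ vanishes identically.

Let $\langle\cdot\rangle$ denote the limit of averages over large discs in $\Lambda$. Projecting onto the invariants of $\Gamma$ gives
\[
3\dim\mathfrak h(\rho)=\sum_{j=0}^2\bigl\langle\chi_\ad(\Xi(\lambda)\Theta_0^j)\bigr\rangle .
\]
The terms $j=1,2$ come from rotations and are constant on the class. Hence $\dim\mathfrak h(\rho_*)-\dim\mathfrak h(\rho)=\langle P\rangle/3\ge0$. The function $P$ is a finite linear combination of characters of $\Lambda$. Since $P\ge0$, each coefficient is bounded in modulus by $\langle P\rangle$. Thus $\langle P\rangle=0$ exactly when $P=0$.
\end{proof}

Because \eqref{termwise} holds term by term, Corollary~\ref{cor:YM} remains true if $|\lambda|^{-6}$ is replaced by any positive summable weight. In particular, it does not depend on the number of noncompact dimensions.

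The corollary reduces the determination of the physical symmetry to a finite comparison. For $K=G$, the diagonal members of a class are the pairs in a maximal torus for which $\Theta_0,\Theta_1,\Theta_2$ have the prescribed conjugacy classes \cite{KU}. Among them one chooses the pair that commutes with the largest number of root generators.

\begin{corollary}
Consider six-dimensional minimal supersymmetric Yang--Mills theory with any number of hypermultiplets in small representations. Break supersymmetry by a Scherk--Schwarz twist \cite{SS} that gives the gaugino the phase $\eta(\Xi)=\omega$. Then every class has a diagonal vacuum. If $G$ is neither $Sp(n)$ nor $F_4$, all vacua are diagonal.
\end{corollary}

\begin{proof}
The vector multiplet gives $\kappa=1-\Re\omega=3/2$ and $\kappa_0=0$. A hypermultiplet contains two complex scalars and one Weyl fermion of the same type, so $\nu=0$. Theorem~\ref{thm:main} applies.
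\end{proof}

\subsection{Physical symmetry in $SU(N)$ gauge theory}

For $SU(N)$ with fundamental matter we can drop the bound on $\nu$ and give the result explicitly. We regard the twists as $U(N)$ matrices.

Let $\hat\Lambda$ be the torus of unitary characters $y$ of $\Lambda$, written additively. Its $Z_3$-fixed points are $0$, $p$ and $2p$, where $p(\lambda)=\omega^{[\lambda]}$. Let $\tau_y$ be the $3\times3$ BC in which $\Theta_0$ is a cyclic permutation and
\[
\Xi(\lambda)=\mathrm{diag}\bigl(y(\lambda),y(\omega\lambda),y(\omega^2\lambda)\bigr).
\]
We denote the trace of this matrix by $u(y;\lambda)$. There are also nine one-dimensional BCs $(s,j)$, defined by $\Xi=\omega^s$ and $\Theta_0=\omega^j$. The BC $\tau_y$ is irreducible unless $y=sp$, in which case it splits into $(s,0)\oplus(s,1)\oplus(s,2)$.

A diagonal BC is given by the multiplicities $m_{sj}$. In the notation of Ref.~\cite{KKM},
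\[
(m_{sj})=\begin{pmatrix} l_p&m_q&n_r\\ m_p&n_q&l_r\\ n_p&l_q&m_r\end{pmatrix}.
\]
The conserved traces of $\Theta_0,\Theta_1,\Theta_2$ determine $\sum_jm_{sj}\omega^j$ for each $s$. Hence the numbers
\begin{equation}
r_{sj}=m_{sj}-\min_{j'}m_{sj'},\qquad a_s=\sum_jr_{sj},\qquad k=\sum_s\min_jm_{sj}
\end{equation}
are invariants of the class. Together with Lemma~\ref{lem:normal}, this gives the known description of its members \cite{KKKY,TI}: up to conjugation they are
\begin{equation}
\bigoplus_{s,j}(s,j)^{\oplus r_{sj}}\ \oplus\ \tau_{y_1}\oplus\dots\oplus\tau_{y_k},\qquad y_i\in\hat\Lambda .
\label{members}
\end{equation}
For $k=0$ there is nothing to minimize, so we assume $k\ge1$.

We take arbitrary matter in the fundamental representation and no other matter. Let $n_s$ be the sum of $n_R$ over the fields whose intrinsic phase under $t_1$ is $\omega^{-s}$. Define
\begin{equation}
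\beta_s=18k+2a_s+n_s,\qquad F(y)={\sum_\lambda}'\,\frac{\Re y(\lambda)}{|\lambda|^6}.
\end{equation}

\begin{theorem}\label{thm:SUN}
The vacua are the members \eqref{members} with $y_1=\dots=y_k=y$, where $y$ maximizes
\begin{equation}
W(y)=\sum_{s=0}^2\beta_sF(y-sp).
\end{equation}
\begin{itemize}
\item[(i)] If $\max_s\beta_s>0$, the maxima are the points $y=tp$ for which $2a_t+n_t$ is largest. The physical symmetry is $S\bigl[\prod_{s,j}U(r_{sj}+k\delta_{st})\bigr]$.
\item[(ii)] If $4\max_s\beta_s<\beta_0+\beta_1+\beta_2$, no vacuum is diagonal. The physical symmetry is $S\bigl[U(k)\times\prod_{s,j}U(r_{sj})\bigr]$, and the rank drops by $2k$.
\end{itemize}
In all other cases the physical symmetry also has one of these two forms.
\end{theorem}

The groups are stated up to local isomorphism. In pure Yang--Mills theory case (i) always applies, and the rule is short. One subtracts from each row of $(m_{sj})$ its smallest entry, and adds the sum $k$ of these three entries to every entry of a row with the largest remaining sum.

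\begin{proof}
We have
\[
f(\Xi(\lambda))=|\tr\Xi(\lambda)|^2-1+\sum_sn_s\Re\bigl[\omega^{-s[\lambda]}\tr\Xi(\lambda)\bigr],
\qquad
\tr\Xi(\lambda)=\sum_sa_s\omega^{s[\lambda]}+\sum_iu(y_i;\lambda).
\]
The first expression is strictly convex in the trace. Therefore
\[
U(y_1,\dots,y_k)\le\frac1k\sum_iU(y_i,\dots,y_i).
\]
Equality requires $u(y_i;\lambda)$ to be independent of $i$ for all $\lambda$. By the linear independence of characters, the $y_i$ then lie in one $Z_3$ orbit, so the $\tau_{y_i}$ are conjugate. We may thus set all $y_i=y$.

From $[\omega\lambda]=[\lambda]$ we obtain
\begin{equation}
{\sum_\lambda}'\,\frac{\Re[\omega^{-s[\lambda]}u(y;\lambda)]}{|\lambda|^6}=3F(y-sp),\qquad
\sum_sF(y-sp)={\sum_{[\lambda]=0}}'\ \frac{\Re u(y;\lambda)}{|\lambda|^6}.
\label{sums}
\end{equation}
Combining the second identity with \eqref{shell} gives
\[
{\sum_\lambda}'\,\frac{|u(y;\lambda)|^2}{|\lambda|^6}=3S_6+54\sum_sF(y-sp).
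\]
It follows that $U(y,\dots,y)=3kW(y)+\text{const}$.

For (i), choose $t$ with $\beta_t$ largest and write
\[
W(y)=\beta_t\sum_sF(y-sp)-\sum_{s\ne t}(\beta_t-\beta_s)F(y-sp).
\]
By \eqref{sums}, the first term is maximal exactly at the three fixed points. By \eqref{Fmin}, the second term, including its sign, is maximal at $y=tp$. So the maxima of $W$ are fixed points. Since $F(0)>F(p)=F(2p)$, they are the fixed points with the largest $\beta_t$.

For (ii), note that $F$ is twice continuously differentiable. Normalize the Laplacian on $\hat\Lambda$ so that it multiplies $y(\lambda)$ by $-|\lambda|^2$. Then
\[
\nabla^2F(0)=-S_4,\qquad \nabla^2F(\pm p)=-\Bigl(\frac19-\frac12\cdot\frac89\Bigr)S_4=\frac{S_4}3 .
\]
Thus $\nabla^2W(tp)=(S_4/3)(\sum_s\beta_s-4\beta_t)>0$ for each $t$, and no fixed point is even a local maximum. In every case the symmetry follows from Schur's lemma.
\end{proof}

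By (i), rank reduction requires at least $18k+2a_s$ fundamental Weyl fermions for \emph{each} of the three phases $s$. The $SU(3)$ model of Ref.~\cite{KKM} has $k=1$, $a_s=0$ and a scalar with $n_0>0$. Theorem~\ref{thm:SUN} gives $y=0$, in agreement with the minimum found there.\footnote{The gauge contribution printed in Ref.~\cite{KKM} contains irrational multiples of the Wilson line phase and differs from ours. This does not affect the position of the minimum.}

\subsection{Examples with rank reduction}

The following examples show that the restrictions in Theorem~\ref{thm:main} are needed.

\paragraph{The constant 54.}
Take $SU(3)$ with $k=1$, and $\nu$ Weyl triplets divided equally among the three phases. Then $\beta_s=18-\nu/3$ for all $s$. At $\nu=54$ the potential is exactly flat, so non-diagonal vacua exist. For $\nu=57,60,\dots$, Theorem~\ref{thm:SUN}(ii) applies, and no continuous gauge symmetry survives. The condition $\nu<54$ therefore cannot be relaxed, even to $\nu\le54$.

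\paragraph{The symplectic groups.}
Take $Sp(3)$ with the BC $\tau_y\oplus\tau_{-y}$ in the $\mathbf6$. Add three Weyl fermions in the $\mathbf6$ with phase $1$ and two with phase $\omega$, so that $\nu=5$. With $u(y;\lambda)=X+iY$, we find
\[
f(\Xi(\lambda))=\begin{cases}3X^2-Y^2-6X & ([\lambda]\ne0),\\ 3X^2-Y^2-12X & ([\lambda]=0).\end{cases}
\]
By trace conservation, the diagonal members are those with $y=sp$. They give $9$ in the first line and $-9$ in the second.

If $y$ has order two, then $u=3$ for $\lambda\in2\Lambda$ and $u=-1$ otherwise. The first line is again $9$ for all $\lambda$. The second line is $-9$ on $2\Lambda$ and $15$ elsewhere, for instance at $\lambda=\delta$. This member has lower energy than every diagonal one. Hence the bound in (a) does not extend to $Sp(n)$.

\paragraph{The orbifold $T^2/Z_2$.}
Keep the lattice $\Lambda$, replace the rotation by $z\to-z$, and consider pure $SU(3a+2)$ gauge theory. Formula \eqref{V} holds with a different positive prefactor. Let $e_1,e_2,e_3$ be the points of order two in $\hat\Lambda$. Take $a$ one-dimensional BCs with $\Xi(\lambda)=e_j(\lambda)$ and even parity for each $j$. Add one doublet with $\Xi(\lambda)=\mathrm{diag}(y(\lambda),y(-\lambda))$, whose components are exchanged by the rotation.

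All values of $y$ are equivalent by a gauge transformation whose exponent is linear in the coordinates. The conserved traces at the four fixed points show that the diagonal members are those with $y=0$ or $y=e_j$. Using
\[
F(y)+\sum_jF(y-e_j)=\frac{F(2y)}{16},
\]
we obtain, up to a constant,
\[
U(y)=4a\sum_jF(y-e_j)+2F(2y)=\Bigl(2+\frac a4\Bigr)F(2y)-4aF(y).
\]
The same identity at $y=0$ gives $F(e_j)=-5S_6/16$. Also $F(\pm p)=(1-13)S_6/27=-4S_6/9$. Therefore
\[
\frac{U(0)}{S_6}=2-\frac{15a}4,\qquad
\frac{U(e_j)}{S_6}=2+\frac{3a}2,\qquad
\frac{U(p)}{S_6}=\frac{5a}3-\frac89 .
\]
For $a\ge18$ the last value is the largest, and no diagonal member is a vacuum. Thus the gauge field alone lowers the rank in this class of $SU(56)$ on $T^2/Z_2$.

The difference between the two orbifolds is visible in Step 1. On $T^2/Z_3$ the two nonzero values of $[\lambda]$ are related by $\lambda\to-\lambda$, so all these shifts favor the same corner. On $T^2/Z_2$ the three nonzero classes in $\Lambda/2\Lambda$ can favor different diagonal members.

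\section{Conclusions}

We have located the one-loop vacua in all equivalence classes of BCs on $T^2/Z_3$, for all simple and simply connected gauge groups. Pure Yang--Mills theory always selects the most symmetric members of its class, and these have full rank. For groups other than $Sp(n)$ and $F_4$, the rank is also preserved with small matter of net fermionic index below $54$, and with any number of small hypermultiplets under Scherk--Schwarz breaking. The vacuum is then found by comparing one trace among finitely many diagonal BCs. For $SU(N)$ with fundamental matter, the minimization reduces to one complex variable for all $N$.

These results constrain gauge--Higgs unification on this orbifold. Breaking the electroweak symmetry by a Wilson line lowers the rank. Within our setting, and for groups other than $Sp(n)$ and $F_4$, it therefore needs suitable adjoint matter, a representation outside Table~\ref{tab}, or a fermionic index of at least $54$.

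As in Ref.~\cite{KKM}, we have worked at one loop, with massless bulk fields and flat backgrounds. We have not included operators localized at the fixed points, such as field-strength tadpoles \cite{tad}, and we have not imposed anomaly cancellation. Twists with 't Hooft flux or outer automorphisms are not covered. For $SU(N)$, the exact boundary between the two symmetry patterns in Theorem~\ref{thm:SUN} also remains to be found when the $\beta_s$ are unequal and none is positive.

\appendix
\section{Useful Formulae}

Let $h=\mathrm{diag}(z_1,z_2,z_3)\in SU(3)$, with $z_j=e^{i\theta_j}$ and $u=\tr h=X+iY$. Since $z_1z_2z_3=1$, we have $2X+3=|1+z_1+\bar z_2|^2\ge0$. Applying this to $\omega^jh$ gives
\begin{equation}
\Re(\omega^ju)\ge-\frac32\qquad(j=0,1,2).
\label{tri}
\end{equation}
These three inequalities define the triangle $\triangle$.

Let $h(\lambda)$ be one of the factors in \eqref{normal}, or the shift twist of $\tau_y$. The matrix $h(\delta\lambda)=h(\lambda)h(\omega\lambda)^{-1}$ has entries $z_1/z_2$, $z_2/z_3$, $z_3/z_1$, or their inverses. Hence
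\begin{equation}
|u(\lambda)|^2=3+2\Re u(\delta\lambda),\qquad\text{that is,}\qquad
3-\Re u(\delta\lambda)=\frac{9-|u(\lambda)|^2}2 .
\label{shell}
\end{equation}

Next, use $3X^2-Y^2=|u|^2+2\Re u^2$ and $u^2=\sum_jz_j^2+2\bar u$, together with $\cos\theta_3=\cos(\theta_1+\theta_2)$ and its permutations. We find
\begin{align}
6X+9-(3X^2-Y^2)
&=\sum_j(2-2\cos2\theta_j)+2\sum_{i<j}\bigl[\cos(\theta_i+\theta_j)-\cos(\theta_i-\theta_j)\bigr]\nonumber\\
&=2\sum_{i<j}(\sin\theta_i-\sin\theta_j)^2\ \ge0 .
\label{parab}
\end{align}
Equality holds, in particular, for central $h$.

Finally, we show that
\begin{equation}
F(y)\ge F(p)\qquad\text{for all }y\in\hat\Lambda .
\label{Fmin}
\end{equation}
This follows from Baernstein's theorem that the heat kernel of the hexagonal torus is smallest at the centers of the equilateral triangles \cite{Ba}. For completeness, we give an elementary proof for the weight $|\lambda|^{-6}$.

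Every nonzero lattice vector is uniquely of the form $\delta^j\lambda$, with $j\ge0$ and $[\lambda]\ne0$. Put $X=\Re u(y;\lambda)$ and $d_j=3-\Re u(y;\delta^j\lambda)$. Then
\[
F(y)-F(p)=\frac13\sum_{[\lambda]\ne0}\frac1{|\lambda|^6}\Bigl[X+\frac32-\sum_{j\ge1}\frac{d_j}{27^j}\Bigr].
\]
Equation \eqref{shell} gives $d_{j+1}\le[9-(3-d_j)^2]/2\le3d_j$, so the inner sum is at most $d_1/24$. By \eqref{shell}, \eqref{parab} and \eqref{tri},
\[
2d_1=9-X^2-Y^2\le(2X+3)(6-2X)\le18\Bigl(X+\frac32\Bigr).
\]
Each square bracket is therefore at least $\frac58(X+\frac32)\ge0$, which proves \eqref{Fmin}.

\end{document}
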